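\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}{\int_{-\pi}^{\pi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the long-time stability of traveling waves\\
in the Kuramoto Mean Field Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cirant, Ghattassi, Masmoudi and Verzini recently classified the slow traveling waves of the
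Kuramoto Mean Field Game, and showed that data close to one of them admit a solution which
follows a nearby wave, up to errors decaying exponentially away from the ends of the time
interval. We give a shorter, self-contained proof of both results. The classification is
reduced to a first order inequality for the self-consistency map, which we read off a
three-term recurrence. The stability theorem follows from the contraction principle, applied
around the stationary state, and from Brouwer's theorem in the plane. No modulation, momentum
matching, Lyapunov functional or Leray--Schauder degree is needed.
\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification} 35Q89, 35B40, 35C07}\\
{\footnotesize\textbf{Keywords} Mean field games; Kuramoto model; traveling waves;
turnpike property; Mathieu equation}

\section{Introduction}

This paper is concerned with large time horizons $T$ in the Kuramoto mean field game
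\begin{equation}\label{eq:mfg}
\begin{cases}
 -u_t-\nu u_{xx}+\frac12|u_x|^2=K[m],\qquad (t,x)\in(0,T)\times\T,\\
 m_t-\nu m_{xx}-(mu_x)_x=0,\\
 m(0,\cdot)=m_0,\qquad u(T,\cdot)=u_T.
\end{cases}\tag{MFG}
\end{equation}
Here $\T=\R/2\pi\Z$, $\nu,\kappa>0$, and
\[
 K[m]=-\kappa\bigl(C[m]\cos x+S[m]\sin x\bigr),\qquad
 C[m]=\ip m\cos x\,dx,\quad S[m]=\ip m\sin x\,dx .
\]
We also write $R[m]=(C[m]^2+S[m]^2)^{1/2}$. The system describes the Nash equilibria of a
population of noisy oscillators, each of which pays for steering its phase and for being
out of step with the others.

\medskip

The model goes back to \cite{YMMS}. For its discounted version, the onset of synchronization
at a critical value of $\kappa$ was established in \cite{CCS}, the global stability of the
uniform state below that value in \cite{Hofer}, and the uniqueness of the synchronized state
above it in \cite{Munoz}. For \eqref{eq:mfg}, a local turnpike property of even solutions was
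proved in \cite{CC} when $\kappa$ is large. Local turnpike theorems for more general quadratic
games are given in \cite{CD,GKM}. They require a strictly positive second variation, which
translation invariance rules out here. This difficulty was overcome by Cirant, Ghattassi,
Masmoudi and Verzini \cite{CGMV}, who found that, without symmetry, the right objects of
comparison are traveling waves. Our aim is to give a simpler proof of their two main theorems.

\medskip

A \emph{traveling wave} of speed $\xi$ is a solution of the form
$u=U(x-\xi t)+\bar\lambda(T-t)$, $m=M(x-\xi t)$. This means that
\begin{equation}\label{eq:wave}
\begin{cases}
 -\nu U''+\frac12|U'|^2+\xi U'+\bar\lambda=K[M],& U(0)=0,\\
 -\nu M''-\bigl((U'+\xi)M\bigr)'=0,& M>0,\quad\ip M\,dx=1 .
\end{cases}
\end{equation}
The wave is \emph{stationary} if $\xi=0$, and \emph{synchronized} if $R[M]>0$. The triple
$(0,(2\pi)^{-1},0)$ is the \emph{incoherent} wave. The first result is
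\cite[Theorem~1.1]{CGMV}.

\begin{theorem}\label{thm:class}
Set $\kappa_c(\xi)=2(\nu^2+\xi^2)$ and $\kappa_c=\kappa_c(0)$.
\begin{enumerate}
\item[(a)] Given $\kappa>0$, there is $\beta_0=\beta_0(\kappa/\nu^2)>0$ with the following
property. Let $|\xi|\le\nu\beta_0$. For $\kappa\le\kappa_c(\xi)$, every wave of speed $\xi$ is
incoherent. For $\kappa>\kappa_c(\xi)$, the other waves of speed $\xi$ are exactly the
translates of one synchronized wave $(U_\xi,M_\xi,\bar\lambda_\xi)$, which we fix by requiring
$C[M_\xi]>0=S[M_\xi]$.
\item[(b)] The function $R_0=R[M_0]$ of $\kappa\in(\kappa_c,\infty)$ is smooth, strictly
increasing, and tends to $0$ as $\kappa\downarrow\kappa_c$. The stationary wave is
nondegenerate: if $g_0$ solves $-(M_0g_0')'=M_0(R_0-\cos x)$ with $\ip M_0g_0\,dx=0$, then
\begin{equation}\label{eq:nondeg}
 \delta_0:=1-\frac{\kappa}{\nu^2}\ip M_0|g_0'|^2\,dx>0 .
\end{equation}
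\end{enumerate}
\end{theorem}

In \cite{CGMV} this is deduced from the strict concavity of the self-consistency map $A$,
which is obtained, following \cite{Munoz}, by a chain of maximum principles and a
symmetrization. We observe that the weaker inequality $A'(\tau)<A(\tau)/\tau$ is enough, and
that it has a direct proof in Fourier variables. In the language of statistical mechanics,
it says that the longitudinal susceptibility is smaller than the transverse one. Comparisons
of this kind are classical for ferromagnetic plane rotators, where they are tied to the
Lee--Yang theorem and to correlation inequalities \cite{DN,Dunlop}. We make no use of that
theory.

\medskip

The main result concerns the time-dependent problem.

\begin{theorem}\label{thm:main}
Let $\kappa>\kappa_c$. There are $e_0,\xi_0,T_0,C,\omega>0$, depending only on $\nu$ and
$\kappa$, with the following property. Let $T\ge T_0$, $|\xi|\le\xi_0$, $a\in\R$,
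$0<\eps\le e_0$ and $\alpha\in(0,1)$. Let $m_0,u_T\in C^{2,\alpha}(\T)$ satisfy $m_0>0$,
$\ip m_0\,dx=1$ and
\begin{equation}\label{eq:data}
 \|m_0-M_\xi(\cdot-a)\|_{L^2}+\|u_T'-U_\xi'(\cdot-\xi T-a)\|_{L^2}\le\eps .
\end{equation}
Then there are a classical solution $(u,m)$ of \eqref{eq:mfg} and numbers $\xi_*,q$ such that
\[
 |\xi_*-\xi|\le\frac{C\eps}{T},\qquad |q-a|\le C\eps,
\]
and, for all $t\in[0,T]$,
\begin{multline}\label{eq:exp}
 \|m(t,\cdot)-M_{\xi_*}(\cdot-\xi_*t-q)\|_{L^2}
 +\|u_x(t,\cdot)-U_{\xi_*}'(\cdot-\xi_*t-q)\|_{L^2}\\
 \le C\eps\bigl(e^{-\omega t}+e^{-\omega(T-t)}\bigr).
\end{multline}
\end{theorem}

Taking $\eps=e_0$ and $q(t)\equiv q$ gives \cite[Theorem~1.2]{CGMV}, where the phase is a
function $q\in C^1([0,T])$ and $|q'(t)|$ is added to the left side of \eqref{eq:exp}.
Conversely, the phase found there may be replaced by its value at $T/2$, since its derivative
is exponentially small. Our starting point is to look for a constant phase from the outset.

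\medskip

The proof in \cite{CGMV} rests on an a priori estimate, which involves a speed chosen by
matching momenta, a modulated frame, and a Lyapunov functional. The estimate is then repeated
for the linearized system, and existence follows by degree theory. We construct the solution
directly, in three steps.

First we solve the system linearized at the \emph{stationary} state. In suitable coordinates
it is triangular, and consists of two scalar equations and a forward-backward system on the
orthogonal complement of $U_0'$. The scalar equations are integrated starting from $t=T/2$,
which preserves exponential decay away from both endpoints. The remaining system is solved by
iteration, using only the basic energy estimate for the heat equation. Next, the nonlinear
terms and the terms due to a small speed are absorbed by the contraction principle. This gives
a solution near any slow wave, which attains the data up to a multiple of $U_0'$ at each
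endpoint. Finally, shifting the wave at an endpoint changes the data, to first order, by
precisely such a multiple. Brouwer's theorem then provides two shifts that cancel the two
errors, and their difference divided by $T$ is $\xi_*-\xi$.

\medskip

The scheme is a variant of the Lyapunov--Perron method. The use of hyperbolicity to prove
turnpike estimates is familiar from \cite{TZ}, and fixed point arguments with exponential
weights in time were applied to mean field games in \cite{CP}. Finite dimensional problems
whose optimal trajectories follow a moving reference are studied in \cite{FFOSW,Trelat}.
Measuring the perturbation of the density relative to $M_0$ is an idea we take from
\cite{CD,CGMV}. The scalar reduction in Section~\ref{sec:reduction} and the computation in
Lemma~\ref{lem:gap} follow \cite[Section~2]{CGMV}, and we include their proofs. Two
intermediate results of \cite{CGMV} are bypassed and not reproved: the concavity of $A$, and
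the a priori estimate for all solutions in a tube around a wave \cite[Theorem~3.10]{CGMV}.
Neither is part of the two theorems above.

\medskip

Section~\ref{sec:stat} contains the proof of Theorem~\ref{thm:class} and a coercivity
inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dyn}, and the inequality for
$A$ in Appendix~\ref{app}. From now on $\nu=1$. This is no restriction: the substitution
$u=\nu\tilde u(\nu t,x)$, $m=\tilde m(\nu t,x)$ replaces $(\nu,\kappa,\xi,T)$ by
$(1,\kappa/\nu^2,\xi/\nu,\nu T)$.

\section{Slow traveling waves and the stationary coercivity}\label{sec:stat}

\subsection{The scalar equation}\label{sec:reduction}

We use the following form of the Krein--Rutman theorem, see \cite{Hess}. An operator
$-\partial_x^2+b\,\partial_x+c$ on $\T$, with smooth real coefficients, has exactly one
eigenvalue with a positive eigenfunction, and this eigenvalue is algebraically simple. By the
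implicit function theorem, the eigenvalue and the normalized eigenfunction depend smoothly on
parameters. For $(\tau,\xi)\in\R^2$, consider
\begin{equation}\label{eq:scalar}
\begin{cases}
 -v''+\frac12|v'|^2+\xi v'=E-\tau\cos x,& v(0)=0,\\
 -m''-\bigl((v'+\xi)m\bigr)'=0,& m>0,\quad\ip m\,dx=1.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:scalar}
Problem \eqref{eq:scalar} has a unique solution $(v,m,E)$. It is smooth in $(x,\tau,\xi)$, and
$m$ is even in $x$. The function $A(\tau,\xi):=C[m]$ is odd in $\tau$, and
\[
 |A|<1,\qquad A=\partial_\tau E,\qquad \partial_\tau A(0,\xi)=\frac1{\kappa_c(\xi)} .
\]
If $\xi=0$, then $v$ is even, $m$ is proportional to $e^{-v}$, and
\begin{equation}\label{eq:Aprime}
 \partial_\tau A=\ip m|g'|^2\,dx>0,\qquad\text{where }\ -(mg')'=m(A-\cos x),\quad\ip mg\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\psi=e^{-v/2}$ the first equation reads
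\begin{equation}\label{eq:eig}
 -2\psi''+2\xi\psi'-\tau\cos x\,\psi=-E\psi,\qquad\psi>0,
\end{equation}
so $v$ and $E$ are uniquely determined and smooth. The function $\tilde\psi(x)=\psi(-x)$ solves
\eqref{eq:eig} with $-\xi$ in place of $\xi$. For $n=\psi\tilde\psi$ we therefore have
\[
 \bigl(n'+(v'+\xi)n\bigr)'=\psi(\tilde\psi''+\xi\tilde\psi')-\tilde\psi(\psi''-\xi\psi')=0 .
\]
By simplicity, $m$ is the multiple of $n$ with unit mass. Thus it is even, and $|A|<1$. A shift
by $\pi$ changes the signs of $\tau$ and $A$. Differentiation in $\tau$ gives
\begin{equation}\label{eq:vdot}
 -(\partial_\tau v)''+(v'+\xi)(\partial_\tau v)'=\partial_\tau E-\cos x,
\end{equation}
and integrating against $m$ we find $\partial_\tau E=A$. At $\tau=0$ we have $\psi=1$ and
$E=A=0$. There \eqref{eq:eig} yields $\partial_\tau\psi=(\cos x+\xi\sin x)/(2+2\xi^2)$ up to
a constant. Hence $\partial_\tau m=\cos x/(2\pi(1+\xi^2))$ and $\partial_\tau A=1/(2+2\xi^2)$.

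If $\xi=0$, then $\tilde\psi=\psi$ and $m'=-v'm$. So \eqref{eq:vdot} says that
$\partial_\tau v-g$ is constant, and $\partial_\tau m=-gm$. Consequently
$\partial_\tau A=\ip mg(A-\cos x)\,dx=\ip m|g'|^2\,dx$, and $g$ is not constant.
\end{proof}

\subsection{Monotonicity of the self-consistency quotient}

Write $A(\tau)=A(\tau,0)$. The following fact is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:key}
We have $A'(\tau)<A(\tau)/\tau$ for every $\tau>0$, and $A'''(0)<0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Translate a given wave so that $C[M]=R[M]$ and $S[M]=0$. Then $(U,M,-\bar\lambda)$ is the
solution of \eqref{eq:scalar} with $\tau=\kappa R[M]\in[0,\kappa)$, and $\tau=0$ gives the
incoherent wave. Since $S[m]=0$ in Lemma~\ref{lem:scalar}, synchronized waves up to
translation correspond one-to-one to the roots $\tau\in(0,\kappa)$ of
\begin{equation}\label{eq:B}
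 B(\tau,\xi):=\frac{A(\tau,\xi)}{\tau}=\frac1\kappa .
\end{equation}
The function $B$ is smooth and even in $\tau$, so $\tau^{-1}\partial_\tau B$ extends
continuously to $\R^2$. By Proposition~\ref{prop:key}, this extension is negative for $\xi=0$
and all $\tau\ge0$; its value at the origin is $A'''(0)/3$. By compactness it is negative on
$[0,\kappa]\times[-\beta_0,\beta_0]$ for some $\beta_0>0$. For $|\xi|\le\beta_0$, the function
$B(\cdot,\xi)$ therefore decreases strictly on $[0,\kappa]$, from $1/\kappa_c(\xi)$ to a value
below $1/\kappa$. So \eqref{eq:B} has one root if $\kappa>\kappa_c(\xi)$, and none otherwise.
This proves (a).

Let $\xi=0$. Since $\partial_\tau B(\cdot,0)<0$ on $(0,\infty)$, the root $\tau(\kappa)$ is
smooth and strictly increasing, and tends to $0$ as $\kappa\downarrow\kappa_c$. The same is
true of $R_0=A(\tau(\kappa))$, because $A'>0$. Finally, by \eqref{eq:Aprime},
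$1-\delta_0=\kappa A'(\tau)<\kappa A(\tau)/\tau=1$.
\end{proof}

For the rest of the paper we fix $\kappa>\kappa_c$. The implicit function theorem, applied to
\eqref{eq:B}, shows that $U_\xi(x)$ and $M_\xi(x)$ are smooth in $(x,\xi)$ for $\xi$ near $0$.

\subsection{Coercivity}

We abbreviate $U=U_0$, $M=M_0$, $R=R_0$, $g=g_0$, and set
\[
 \la f,k\ra=\ip Mfk\,dx,\qquad \|f\|=\la f,f\ra^{1/2},\qquad
 \HH=\{f\in L^2(\T):\la f,1\ra=0\}.
\]
Let $\HH_j=\HH\cap H^j(\T)$. By Poincar\'e's inequality, $\|f'\|^2\ge\lambda_1\|f\|^2$ on
$\HH_1$ for some $\lambda_1>0$, and we use $\|f'\|$ as the norm of $\HH_1$. On $\HH$ we
consider the nonnegative self-adjoint operators
\begin{align*}
 Lf&=-f''+U'f'=-M^{-1}(Mf')',\qquad f\in\HH_2,\\
 Pf&=\kappa\la f,\cos\ra(\cos x-R)+\kappa\la f,\sin\ra\sin x .
\end{align*}
Note that $K[Mf]+Pf$ is constant. Since $MU'=-M'$ and $M$ is even, we have $U'\in\HH$,
$\la U',\cos\ra=0$ and $\la U',\sin\ra=R$. Differentiating the equation for $U$ then gives
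\begin{equation}\label{eq:kernel}
 LU'=\kappa R\sin x=PU' .
\end{equation}
Let $\phi=U'/\|U'\|$, let $V$ be the orthogonal complement of $\phi$ in $\HH$, and let
$\Pi\colon\HH\to V$ be the orthogonal projection.

\begin{lemma}\label{lem:gap}
There is $\rho<1$ such that $\la Pf,f\ra\le\rho\|f'\|^2$ for all $f\in V\cap H^1(\T)$.
\end{lemma}

\begin{proof}
Let $f\in\HH_1$. From $Lg=R-\cos x$ and \eqref{eq:kernel} we get
\[
 \la f,\cos\ra=-\la f',g'\ra,\qquad \kappa R\la f,\sin\ra=\la f',U''\ra,\qquad
 \|U''\|^2=\kappa R^2 .
\]
Together with \eqref{eq:nondeg}, this gives
\[
 \la Pf,f\ra=(1-\delta_0)\frac{\la f',g'\ra^2}{\|g'\|^2}+\frac{\la f',U''\ra^2}{\|U''\|^2}.
\]
The functions $g'$ and $U''$ are orthogonal, the first being odd and the second even. By
Bessel's inequality $\la Pf,f\ra\le\|f'\|^2$, with equality only if $f\in\R U'$. As $P$ has
finite rank, $\la Pf,f\ra$ attains its maximum on the weakly compact set
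$\{f\in V\cap H^1:\|f'\|\le1\}$. This maximum is therefore less than $1$.
\end{proof}

\section{The time-dependent problem}\label{sec:dyn}

Throughout this section, constants $C$ depend only on $\kappa$. In particular, they do not
depend on $T$.

\subsection{The equations in the frame of a wave}

Given a small speed $\zeta$ and a phase $q$, we look for a solution in the form
\begin{equation}\label{eq:ansatz}
 u(t,x+\zeta t+q)=U_\zeta(x)+\theta(t,x)+c(t),\qquad
 m(t,x+\zeta t+q)=M_\zeta(x)+M(x)h(t,x),
\end{equation}
with $\theta(t),h(t)\in\HH$. Subtract \eqref{eq:wave} from \eqref{eq:mfg} and use
$(Mh)_x+U'Mh=Mh_x$. The two equations become
\begin{equation}\label{eq:sys}
\begin{cases}
 -\theta_t+L\theta+Ph=F-\la F,1\ra,\\
 h_t+Lh+L\theta=M^{-1}(MG)_x,
\end{cases}
\end{equation}
together with $\dot c=-\bar\lambda_\zeta-\la F,1\ra+\kappa R\la h,\cos\ra$, which only serves
to determine $c$. Here $(F,G)=N_\zeta(\theta,h)$, where
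\begin{equation}\label{eq:N}
 N_\zeta(\theta,h)=\Bigl(-d_\zeta\theta_x-\tfrac12\theta_x^2,\ \
 d_\zeta h+n_\zeta\theta_x+h\theta_x\Bigr),\qquad
 d_\zeta=U_\zeta'-U'+\zeta,\quad n_\zeta=\frac{M_\zeta}{M}-1 .
\end{equation}
The left side of \eqref{eq:sys} does not depend on $\zeta$, and
$\|d_\zeta\|_\infty+\|n_\zeta\|_\infty\le C|\zeta|$. We understand \eqref{eq:sys} weakly, by
pairing it with test functions in $\HH_1$.

Fix $\omega\in(0,\lambda_1)$ so small that $\gamma:=1-\omega/\lambda_1$ satisfies
$\gamma^2>\rho$, and let
\[
 w(t)=e^{\omega\min\{t,T-t\}},\qquad \|f\|_{L^p_w(Z)}=\|wf\|_{L^p(0,T;Z)} .
\]
We work in the Banach space $X$ of pairs $(\theta,h)$ such that
\[
 \theta\in C([0,T];\HH_1)\cap L^2(0,T;\HH_2),\qquad h\in C([0,T];\HH)\cap L^2(0,T;\HH_1),
\]
with the norm
\[
 \|(\theta,h)\|_X=\|\theta\|_{L^\infty_w(\HH_1)}+\|\theta\|_{L^2_w(\HH_2)}
 +\|h\|_{L^\infty_w(\HH)}+\|h\|_{L^2_w(\HH_1)} .
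\]
The sources $(F,G)$ are taken in $Y=L^2_w(L^2(\T))^2$.

\subsection{Solvability of the linear system}

Let $\hat L=\Pi L$ on $V\cap H^2(\T)$, and $\hat P=\Pi P$ on $V$. Since $\phi$ is smooth,
$\Pi L\Pi-L$ is bounded and symmetric. Hence $\hat L$ is self-adjoint on $V$, with quadratic
form $\|f'\|^2\ge\lambda_1\|f\|^2$. Let $V_j$ be the associated scale of spaces, with norms
$|f|_j=\|\hat L^{j/2}f\|$. Thus $V_j=V\cap H^j(\T)$ for $j=0,1,2$, with equivalent norms,
$|f|_1=\|f'\|$, and $V_{-1}$ is the dual of $V_1$. By Lemma~\ref{lem:gap} and the
Cauchy--Schwarz inequality for the form of $P$,
\begin{equation}\label{eq:gain}
 |\hat Pf|_{-1}\le\rho|f|_1,\qquad\text{while}\qquad |\hat Lf|_{-1}=|f|_1 .
\end{equation}

\begin{lemma}\label{lem:heat}
Let $j\in\{0,1\}$, $k_0\in V_j$ and $f\in L^2(0,T;V_{j-1})$. The solution
$k\in C([0,T];V_j)\cap L^2(0,T;V_{j+1})$ of $k_t+\hat Lk=f$, $k(0)=k_0$, satisfies
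\[
 \|k\|_{L^\infty_w(V_j)}+\|k\|_{L^2_w(V_{j+1})}\le C\bigl(|k_0|_j+\|f\|_{L^2_w(V_{j-1})}\bigr).
\]
If $k_0=0$, then $\|k\|_{L^2_w(V_{j+1})}\le\gamma^{-1}\|f\|_{L^2_w(V_{j-1})}$. The same holds
for the backward problem $-k_t+\hat Lk=f$, $k(T)=k_0$.
\end{lemma}

\begin{proof}
Existence and uniqueness are standard \cite[Chapter~3]{LM}. Take the scalar product in $V_j$ of
the equation with $w^2k$. Since $|\dot w|\le\omega w$ and $\lambda_1|k|_j^2\le|k|_{j+1}^2$,
\[
 \frac12\frac{d}{dt}|wk|_j^2+\gamma|wk|_{j+1}^2\le|wf|_{j-1}|wk|_{j+1}.
\]
Both estimates follow on integrating, as $w(0)=1$. For the backward problem, note that
$w(T-t)=w(t)$.
\end{proof}

We now solve \eqref{eq:sys} with given sources, prescribing only the projections of the
boundary values.

\begin{proposition}\label{prop:lin}
For every $T>0$ there is a linear map $\mathcal S\colon V_1\times V_0\times Y\to X$, whose norm
is bounded independently of $T$, such that $(\theta,h)=\mathcal S(\theta_T,h_0,F,G)$ solves
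\eqref{eq:sys} and
\begin{equation}\label{eq:bc}
 \Pi\theta(T)=\theta_T,\qquad \Pi h(0)=h_0 .
\end{equation}
\end{proposition}

\begin{proof}
Write
\[
 \theta=\hat\theta+\bigl(p(t)+s(t)\bigr)\phi,\qquad h=\hat h-s(t)\phi,\qquad
 \hat\theta(t),\hat h(t)\in V .
\]
Because $L\phi=P\phi$, only the derivative of $s$ appears in \eqref{eq:sys}. Pair the two
equations with $\phi$ and subtract, and then pair them with $V_1$. We see that
\eqref{eq:sys} and \eqref{eq:bc} are equivalent to the triangular system
\begin{gather}
 \dot p=-\la F,\phi\ra-\la G,\phi'\ra,\label{eq:p}\\
 \begin{cases}
  -\hat\theta_t+\hat L\hat\theta=-\hat P\hat h+\hat F,&\hat\theta(T)=\theta_T,\\
  \phantom{-}\hat h_t+\hat L\hat h=-\hat L\hat\theta+\hat G,&\hat h(0)=h_0,
 \end{cases}\label{eq:hat}\\
 \dot s=\la\hat\theta+\hat h+p\phi,L\phi\ra+\la G,\phi'\ra .\label{eq:s}
\end{gather}
Here $\hat F$ is the orthogonal projection of $F-pL\phi$ on $V$, and $\hat G\in V_{-1}$ is the
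functional $f\mapsto-\la G+p\phi',f'\ra$. Let $D=|\theta_T|_1+|h_0|_0+\|(F,G)\|_Y$.

We solve \eqref{eq:p} with $p(T/2)=0$. For $t'$ between $t$ and $T/2$ we have
$w(t)=e^{-\omega|t-t'|}w(t')$, so Young's convolution inequality gives
\begin{equation}\label{eq:mid}
 \|p\|_{L^\infty_w}+\|p\|_{L^2_w}\le C\|\dot p\|_{L^2_w}\le CD .
\end{equation}
Hence $\|\hat F\|_{L^2_w(V_0)}+\|\hat G\|_{L^2_w(V_{-1})}\le CD$.

Next, given $\hat h\in L^2_w(V_1)$, solve the first equation of \eqref{eq:hat} for
$\hat\theta$, and then the second one for a new $\hat h$. This defines an affine map of
$L^2_w(V_1)$ into itself, which sends $0$ to an element of norm at most $CD$. By
\eqref{eq:gain} and two applications of Lemma~\ref{lem:heat} with $j=0$ and $k_0=0$, its
Lipschitz constant is at most $\rho/\gamma^2<1$. Its fixed point solves \eqref{eq:hat}, depends
linearly on the data, and satisfies $\|\hat h\|_{L^2_w(V_1)}\le CD$. Since $\hat P$ is bounded
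on $V_0$, Lemma~\ref{lem:heat}, with $j=1$ for $\hat\theta$ and $j=0$ for $\hat h$, now gives
$\|(\hat\theta,\hat h)\|_X\le CD$.

Finally, we solve \eqref{eq:s} with $s(T/2)=0$. As in \eqref{eq:mid},
$\|s\|_{L^\infty_w}+\|s\|_{L^2_w}\le CD$.
\end{proof}

\subsection{Existence by contraction and shooting}

\begin{lemma}\label{lem:nonlin}
There is $\sigma\in(0,1)$ such that, for all $T>0$, $|\zeta|\le\sigma$ and
$|\theta_T|_1+|h_0|_0\le\sigma$, the system \eqref{eq:sys} with $(F,G)=N_\zeta(\theta,h)$ has a
solution $(\theta,h)\in X$ satisfying \eqref{eq:bc} and
\[
 \|(\theta,h)\|_X\le C\bigl(|\theta_T|_1+|h_0|_0\bigr).
\]
This solution depends continuously on $(\zeta,\theta_T,h_0)$.
\end{lemma}

\begin{proof}
Since $w\ge1$ and $H^1(\T)\subset L^\infty(\T)$, we have
\[
 \|f\theta_x\|_{L^2_w(L^2)}\le C\|f\|_{L^\infty_w(L^2)}\|\theta\|_{L^2_w(\HH_2)} .
\]
By \eqref{eq:N}, it follows that for $y,\bar y\in X$
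\[
 \|N_\zeta(y)-N_\zeta(\bar y)\|_Y\le C\bigl(|\zeta|+\|y\|_X+\|\bar y\|_X\bigr)\|y-\bar y\|_X .
\]
Let $C_0$ be a bound for the norm of $\mathcal S$. If $\sigma$ is small, the map
$y\mapsto\mathcal S(\theta_T,h_0,N_\zeta(y))$ has Lipschitz constant at most $1/2$ on the closed
ball of radius $2C_0\sigma$. It sends $0$ to an element of norm at most
$C_0(|\theta_T|_1+|h_0|_0)\le C_0\sigma$, so it maps the ball into itself. It is also continuous
in $(\zeta,\theta_T,h_0)$. The contraction principle with parameters gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: shifting the endpoints.} Let $r\in(0,1)$, to be chosen below. For
$z=(z_0,z_1)\in Q=[-r,r]^2$, set
\[
 q=a+z_0,\qquad \zeta=\xi+\frac{z_1-z_0}{T},\qquad\text{so that}\quad
 \zeta T+q=\xi T+a+z_1 .
\]
Suppose for now that $\xi_0+2r/T_0\le\sigma$, so that $|\zeta|\le\sigma$. In the variables
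\eqref{eq:ansatz}, the conditions on $m(0)$ and $u(T)$ read $h(0)=h^z$, $\theta(T)=\theta^z$ and
$c(T)=c^z$, where
\[
 h^z=\frac{m_0(\cdot+a+z_0)-M_\zeta}{M},\qquad
 \theta^z=u_T(\cdot+\xi T+a+z_1)-U_\zeta-c^z,
\]
and the constant $c^z$ makes $\la\theta^z,1\ra=0$. The map
$z\mapsto(\theta^z,h^z)\in\HH_1\times\HH$ is continuous. We claim that
\begin{equation}\label{eq:shift}
 \|h^z+z_0U'\|+\|\theta^z-z_1U'\|_{\HH_1}\le C\eta,\qquad
 \eta:=\eps+r\bigl(r+\xi_0+T_0^{-1}\bigr).
\end{equation}
Indeed,
\[
 Mh^z=\bigl[m_0(\cdot+a)-M_\xi\bigr](\cdot+z_0)+\bigl[M_\xi(\cdot+z_0)-M_\xi\bigr]
 +\bigl[M_\xi-M_\zeta\bigr].
\]
The first term has $L^2$ norm at most $\eps$, by \eqref{eq:data}. The second is
$z_0M'+O(r^2+r\xi_0)$, where $M'=-U'M$. The third is $O(r/T)$. The same splitting, with $u_T'$
and $U_\xi'$ in place of $m_0$ and $M_\xi$, gives the bound for $\theta^z$.

\emph{Step 2: choice of the shifts.} Since $\Pi U'=0$, \eqref{eq:shift} gives
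\begin{equation}\label{eq:small}
 |\Pi\theta^z|_1+|\Pi h^z|_0\le C_1\eta .
\end{equation}
If $C_1\eta\le\sigma$, Lemma~\ref{lem:nonlin} provides a solution $(\theta,h)$ with data
$(\Pi\theta^z,\Pi h^z)$. It is continuous in $z$, and $\|(\theta,h)\|_X\le C\eta$. By
\eqref{eq:bc}, there are continuous functions $\ell_0,\ell_1\colon Q\to\R$ such that
\[
 h^z-h(0)=\ell_0(z)U',\qquad \theta^z-\theta(T)=\ell_1(z)U' .
\]
Using \eqref{eq:shift} again, and enlarging $C_1\ge1$ if necessary, we obtain
\begin{equation}\label{eq:brouwer}
 |z_0+\ell_0(z)|+|z_1-\ell_1(z)|\le C_1\eta .
\end{equation}
The constant $C_1$ depends only on $\kappa$. We now set $r=2C_1\eps$, and choose $e_0,\xi_0>0$
and $T_0\ge1$ with
\[
 2C_1\bigl(2C_1e_0+\xi_0+T_0^{-1}\bigr)\le\sigma .
\]
Then $\eta\le2\eps$, $C_1\eta\le r\le\sigma$ and $\xi_0+2r/T_0\le\sigma$, so the smallness
conditions assumed above hold. By \eqref{eq:brouwer}, the map
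$z\mapsto(z_0+\ell_0(z),z_1-\ell_1(z))$ sends $Q$ into itself. Brouwer's theorem gives a fixed
point, at which $\ell_0=\ell_1=0$.

For this $z$, let $\xi_*=\zeta$ and define $(u,m)$ by \eqref{eq:ansatz}, with $c(T)=c^z$. This
is a weak solution of \eqref{eq:mfg} with the prescribed data. Moreover $|q-a|\le r$ and
$|\xi_*-\xi|\le2r/T$, and the bound $\|(\theta,h)\|_X\le C\eps$ implies \eqref{eq:exp}.

\emph{Step 3: regularity.} We know that $m,u_x\in C([0,T];L^2)\cap L^2(0,T;H^1)$, that
$u_t\in L^2(0,T;L^2)$, and that $u$ is bounded. Testing the equation for $m$ with $\cos x$ and
$\sin x$ shows that $K[m]$ is Lipschitz in $t$, and it is smooth in $x$. The positive function
$\chi=e^{-u/2}$ solves the linear equation
\[
 -\chi_t-\chi_{xx}+\tfrac12K[m]\chi=0,\qquad \chi(T)\in C^{2,\alpha}(\T).
\]
A linear parabolic equation with coefficients in $C^{\alpha/2,\alpha}$ and datum in
$C^{2,\alpha}$ has a solution in $C^{1+\alpha/2,2+\alpha}$, and this is its only solution in the
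energy class \cite[Chapters~III and~IV]{LSU}. Hence $\chi$ and $u$ belong to
$C^{1+\alpha/2,2+\alpha}([0,T]\times\T)$. The same result then applies to
$m_t-m_{xx}-u_xm_x-u_{xx}m=0$. So $(u,m)$ is a classical solution, $m$ has unit mass, and $m>0$
by the maximum principle.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:key}}\label{app}

Let $\xi=0$ and $\tau>0$. In this appendix a dot denotes $\partial_\tau$. Expand the positive
even solution of \eqref{eq:eig} as $\psi=\sum_{n\in\Z}a_ne^{inx}$, normalized by
$\sum a_n^2=1$. The numbers $a_n=a_{-n}$ are real, and both $a_n$ and $\dot a_n$ decay faster
than any power of $|n|$. Equation \eqref{eq:eig} is the classical recurrence for Mathieu
functions \cite{MS},
\begin{equation}\label{eq:rec}
 \tau(a_{n+1}+a_{n-1})=(4n^2+2E)a_n,\qquad\text{and}\qquad A=\dot E=\sum_n a_na_{n+1}.
\end{equation}
The eigenvalue $-E$ is the lowest one, so $(a_n)$ minimizes
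$\sum(2n^2a_n^2-\tau a_na_{n+1})$ on the unit sphere of $\ell^2$. So does $(|a_n|)$. Since the
eigenvalue is simple and $a_0>0$, all $a_n$ are nonnegative. By \eqref{eq:rec}, if one of them
vanished then all would. Thus $a_n>0$, and we may set $r_n=a_{n+1}/a_n$.

\begin{lemma}\label{lem:ratio}
The sequence $(r_n)_{n\in\Z}$ is strictly decreasing.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $r_n=c_n-1/r_{n-1}$, where $c_n=(4n^2+2E)/\tau$. Suppose that
$r_n\ge r_{n-1}$ for some $n\ge0$. Since $c_{n+1}>c_n$, it follows that $r_{n+1}>r_n$, and so on
by induction. Then $r_k\ge c_k-1/r_{n-1}\to\infty$, which contradicts $a_k\to0$. Hence
$r_n<r_{n-1}$ for $n\ge0$. The case $n<0$ follows from $r_{-n-1}=1/r_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $p_n=a_na_{n+1}$ and $W_n=a_n\dot a_{n+1}-\dot a_na_{n+1}$. Differentiate the recurrence,
multiply by $a_n$, and subtract the recurrence multiplied by $\dot a_n$. This gives
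\begin{equation}\label{eq:wronski}
 \tau(W_n-W_{n-1})=2Aa_n^2-p_n-p_{n-1}.
\end{equation}
So the sequence $p_n-\tau W_n$, which vanishes at $\pm\infty$, has increments
$2a_n^2(r_n-A)$. Therefore
\[
 p_n-\tau W_n=2\sum_{k\le n}a_k^2(r_k-A)=2\sum_{k>n}a_k^2(A-r_k).
\]
By Lemma~\ref{lem:ratio}, the first sum is positive if $r_n\ge A$, and the second is positive
if $r_n<A$. Since $p_{-n-1}=p_n$ and $W_{-n-1}=-W_n$, we conclude that
\begin{equation}\label{eq:Wbound}
 \tau|W_n|<p_n\qquad\text{for all }n\in\Z .
\end{equation}
The sequence $\dot a_n/a_n$ has differences $W_n/p_n$, so it grows at most linearly. Multiply
\eqref{eq:wronski} by it and sum by parts, using $\sum a_n\dot a_n=0$. With \eqref{eq:Wbound},
we obtain
\[
 A'(\tau)=\sum_n\dot a_n(a_{n+1}+a_{n-1})=\tau\sum_n\frac{W_n^2}{p_n}
 <\frac1\tau\sum_np_n=\frac{A(\tau)}{\tau}.
\]

It remains to let $\tau\downarrow0$. By Lemma~\ref{lem:scalar}, $E=\tau^2/4+O(\tau^4)$. Also
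$0<r_2<r_0<1$, because $r_0<r_{-1}=1/r_0$. The cases $n=0,1,2$ of \eqref{eq:rec} give
\[
 E=\tau r_0=\frac{\tau^2}{4+2E-\tau r_1},\qquad
 \tau r_1=\frac{\tau^2}{16+2E-\tau r_2}=\frac{\tau^2}{16}+O(\tau^3).
\]
Hence $E=\frac14\tau^2-\frac7{256}\tau^4+O(\tau^5)$, and $A'''(0)=E^{(4)}(0)=-\frac{21}{32}$.
\end{proof}

\end{document}
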